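\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[The Fu--Zhang characterization of complex tori]
{A short proof of the Fu--Zhang characterization of compact complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Zhang proved that a compact K\"ahler manifold is a complex torus as soon as it carries a strongly primitive automorphism group whose continuous and discrete parts are both infinite. We give a short proof, in which one character of an isotropy group replaces the Tits fibration and the theory of big divisors.
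\end{abstract}

\maketitle

\section{Introduction}

All manifolds are complex and connected. For a compact K\"ahler manifold $X$, we write $\Aut_0(X)$ for the identity component of the automorphism group $\Aut(X)$, and $L(X)$ for the identity component of the kernel of the action of $\Aut_0(X)$ on the Albanese torus. Both groups are normal in $\Aut(X)$. By Fujiki and Lieberman, $L(X)$ is a linear algebraic group and $\Aut_0(X)/L(X)$ is a compact complex torus. As in \cite{FZ}, a \emph{linear algebraic subgroup} of $\Aut_0(X)$ is a Zariski closed subgroup of $L(X)$.

Let $G \le \Aut(X)$. Following \cite{FZ}, we call $(X,G)$ \emph{strongly primitive} if no subgroup $G_1$ of finite index in $G$ acts biholomorphically on a compact K\"ahler bimeromorphic model $X'$ of $X$ admitting a $G_1$-equivariant holomorphic fibration $X' \to Y$ with $0 < \dim Y < \dim X$. The purpose of this note is to reprove the main result of \cite{FZ}.

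\begin{theorem}[{\cite[Theorem 1.1]{FZ}}]\label{ThA}
Let $G$ be a group of automorphisms of a compact K\"ahler manifold $X$, and put $G_0 := G \cap \Aut_0(X)$. Suppose that
\begin{itemize}
\item[(1)] the group $G_0$ is infinite,
\item[(2)] the group $G/G_0$ is infinite, and
\item[(3)] $(X,G)$ is strongly primitive.
\end{itemize}
Then $X$ is a complex torus.
\end{theorem}

The difficulty lies in the following finiteness statement, which is part of \cite[Theorem 1.2]{FZ}.

\begin{theorem}\label{ThB}
Let $X$ be a compact K\"ahler manifold on which some linear algebraic subgroup of $\Aut_0(X)$ has an open orbit. Then $X$ is projective and $\Aut(X)/\Aut_0(X)$ is a finite group.
\end{theorem}

Our proof starts from an arbitrary ample line bundle $A$. On the open orbit, a power of $A$ is determined by a character of the isotropy group, and automorphisms can move this character in only finitely many ways. So, up to finite index, an automorphism changes the class of $A$ by a boundary divisor which it fixes. Its positive and negative iterates then move this class along a whole line in the ample cone, unless they do not move it at all.

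\begin{remark}
(i) The earlier proofs of Theorem \ref{ThB} known to us construct an invariant big line bundle from the Tits fibration, and then extend the Fujiki--Lieberman finiteness theorem from ample to big line bundles. Fu and Zhang show that $-K_X$ is big. Brion \cite[Theorem 1]{Br1} constructs a big line bundle on an equivariant blowup; his result covers normal varieties in any characteristic, and has a relative version \cite{Br2}. Here no invariant line bundle has to be constructed, $X$ is not blown up, and the Fujiki--Lieberman theorem is needed only for an ample class.

(ii) To deduce Theorem \ref{ThA}, the paper \cite{FZ} treats the irregular case through the Kodaira dimension and Kawamata's characterization of abelian varieties. We avoid this by taking the quotient by $L(X)$ or $\Aut_0(X)$, instead of the closure of $G_0$. The use of quotients by normalized subgroups comes from Zhang \cite[Lemma 2.14]{Zh}.

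(iii) The separate ingredients are classical. Lemma \ref{char} combines the faithful action of an isotropy group on jets with the rigidity of characters. Lemma \ref{line} is the simplest case of the known fact that the degrees of the iterates of an automorphism cannot grow linearly (cf.~\cite{AV}, \cite{Ke}). The reduction to automorphisms fixing a point of the open orbit also appears in \cite{Br1}. What is new, as far as we know, is that these observations suffice to prove Theorem \ref{ThB}.
\end{remark}

\section{Proof of Theorems}

\subsection{}
We quote five general results. In the first four, $X$ is a compact K\"ahler manifold. These four are also used in \cite{FZ}.

\begin{itemize}
\item[(A)] \emph{Structure} (\cite[Theorem 5.5]{Fu}, \cite[Theorem 3.12]{Li}). The group $\Aut_0(X)$ is a meromorphic group acting meromorphically on $X$. Its meromorphic subgroup $L(X)$ is meromorphically isomorphic to a linear algebraic group, and $\Aut_0(X)/L(X)$ is a compact complex torus. In particular, each orbit map $L(X) \to X$ extends meromorphically to a projective compactification of $L(X)$. If $X$ is projective, the action is algebraic by Chow's theorem, and $L(X)$ is a closed subgroup of the locally algebraic group $\Aut(X)$.

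\item[(B)] \emph{Quotients} (\cite[Theorem 4.1, Lemma 4.2]{Fu}; see the proof of \cite[Lemma 2.14]{Zh} for this form). Let $H$ be a connected meromorphic subgroup of $\Aut_0(X)$, normalized by $G \le \Aut(X)$, and let $d$ be the maximal dimension of an $H$-orbit. Then the meromorphic quotient $X \dashrightarrow X/H$ has a $G$-equivariant holomorphic model $X' \to Y$, with $X'$ a compact K\"ahler manifold and $\dim Y = \dim X - d$.

\item[(C)] \emph{Finiteness} (\cite[Proposition 2.2]{Li}, \cite[Theorem 4.8]{Fu}). The automorphisms fixing a given K\"ahler class in $H^2(X,\R)$ have finite image in $\Aut(X)/\Aut_0(X)$.

\item[(D)] \emph{Projectivity} (\cite{Mo}). If there is a dominant meromorphic map from a projective variety to $X$, then $X$ is Moishezon and hence, being K\"ahler, projective.

\item[(E)] \emph{Linearization} (\cite[Corollary 1.6]{MFK}). If a connected linear algebraic group $H$ acts algebraically on a projective manifold, then every line bundle has a positive power to which the action of $H$ lifts, algebraically and linearly on the fibres.
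\end{itemize}

A \emph{character} of a linear algebraic group is an algebraic homomorphism to $\C^*$. The characters form a finitely generated, hence countable, group.

\begin{lemma}\label{char}
Let $X$ be a projective manifold, $\Gamma \le \Aut(X)$ a group fixing a point $x$, and $S \lhd \Gamma$ a linear algebraic group acting algebraically on $X$. Let $\chi$ be a character of $S$. Then the elements $g \in \Gamma$ with
$$\chi(gsg^{-1}) = \chi(s) \quad \text{for all } s \in S$$
form a subgroup of finite index.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts linearly on the finite-dimensional spaces $V_k := \OO_{X,x}/\mathfrak{m}_x^k$. The kernels of the actions of $S$ form a decreasing chain of Zariski closed subgroups. Their intersection is trivial, since an automorphism is determined by its Taylor series at $x$. So for some $k$ the representation $\rho : \Gamma \to \GL(V_k)$ identifies $S$ with a closed subgroup of $\GL(V_k)$.

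The normalizer $N$ of this subgroup is an algebraic group containing $\rho(\Gamma)$. Let $N^0$ be its identity component, and fix $s \in S$. The function $a \mapsto \chi(asa^{-1})$ is continuous on $N^0$. Each of its values is the value at $s$ of some character of $S$, so it takes only countably many values. It is therefore constant. Thus the subgroup in question contains $\rho^{-1}(N^0)$, which has finite index in $\Gamma$.
\end{proof}

\begin{lemma}\label{line}
Let $A$ be an ample line bundle on a projective manifold $X$, and let $g \in \Aut(X)$. Suppose that $g^*A \cong A \otimes \OO_X(E)$ for a divisor $E$ with $g^*E = E$. Then $g$ fixes $c_1(A) \in H^2(X,\R)$.
\end{lemma}

\begin{proof}
For every $k \in \Z$, the line bundle $A \otimes \OO_X(kE) \cong (g^k)^*A$ is ample. Hence $A \cdot C + k\,(E \cdot C) > 0$ for every curve $C$ and all integers $k$, of either sign. This forces $E \cdot C = 0$. So $E$ is numerically trivial, and its class in $H^2(X,\R)$ vanishes.
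\end{proof}

\subsection{Proof of Theorem \ref{ThB}}\label{pfB}
By assumption, $H := L(X)$ has an open orbit $U = Hx$. By (A) and (D), $X$ is projective and $H$ acts algebraically. So $U$ is Zariski open, and it is the only open orbit. Since $H \lhd \Aut(X)$, every automorphism preserves $U$. Let $\Gamma$ be the stabilizer of $x$ in $\Aut(X)$, and put $S := H \cap \Gamma \lhd \Gamma$. As $H$ is transitive on $U$, we have $\Aut(X) = H\Gamma$. Hence $\Gamma$ maps onto $\Aut(X)/\Aut_0(X)$.

By (E), we can choose an ample line bundle $A$ with a lift of the action of $H$. The group $S$ acts on the fibre $A_x$ by a character $\chi$. Let $\Gamma_1$ consist of those $g \in \Gamma$ which fix $\chi$ under conjugation and preserve each of the finitely many prime divisors contained in $X \setminus U$. By Lemma \ref{char}, $\Gamma_1$ has finite index in $\Gamma$.

Let $g \in \Gamma_1$. The bundle $A|_U$ is the quotient of $H \times A_x$ by the relations $(hs,v) \sim (h,\chi(s)v)$, where $s \in S$. Because $g$ fixes $\chi$, the algebraic automorphism
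$$H \times A_x \longrightarrow H \times A_x, \qquad (h,v) \longmapsto (ghg^{-1},v)$$
respects these relations. It descends to an algebraic bundle automorphism of $A|_U$, which covers the map $hx \mapsto ghg^{-1}x = g(hx)$, that is, $g|_U$. Thus $(g^*A)|_U \cong A|_U$. This isomorphism is a rational section of $g^*A \otimes A^{-1}$ with neither zeros nor poles on $U$. Its divisor $E$ is supported in $X \setminus U$, so
$$g^*A \cong A \otimes \OO_X(E), \qquad g^*E = E.$$
By Lemma \ref{line}, $g$ fixes the K\"ahler class $c_1(A)$.

Now (C) shows that $\Gamma_1$, and hence $\Gamma$, has finite image in $\Aut(X)/\Aut_0(X)$. This proves Theorem \ref{ThB}. \qed

\subsection{Proof of Theorem \ref{ThA}}
By (1), $\Aut_0(X)$ is non-trivial. Put $H := L(X)$ if $L(X)$ is non-trivial. Otherwise put $H := \Aut_0(X)$, which is then a compact complex torus by (A). In both cases $H$ is a non-trivial connected meromorphic subgroup, normal in $\Aut(X)$. It acts faithfully, so the maximal dimension $d$ of its orbits is positive. The equivariant fibration $X' \to Y$ of (B) therefore has $\dim Y = \dim X - d < \dim X$. By (3), $\dim Y = 0$. Hence $d = \dim X$, and $H$ has an open orbit $Hx$.

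If $H = L(X)$, then $G/G_0 \le \Aut(X)/\Aut_0(X)$ is finite by Theorem \ref{ThB}, contrary to (2). So $H$ is a compact complex torus. The orbit $Hx$ is then both open and compact, whence $X = Hx \cong H/H_x$ is a complex torus. This proves Theorem \ref{ThA}. \qed

\subsection{Remarks}
(i) Condition (1) of Theorem \ref{ThA} was used only to ensure that $\Aut_0(X)$ is non-trivial, and condition (3) only for $G_1 = G$.

(ii) The remaining assertion of \cite[Theorem 1.2]{FZ}, that $-K_X$ is big in the situation of Theorem \ref{ThB}, played no part above. For completeness we include a proof. It is a condensed form of the arguments of \cite{FZ} and \cite{Br1}, and does use the Tits fibration.

Keep the notation of \S\ref{pfB}, and let $n = \dim X$. Choose vector fields $v_1,\dots,v_n$ in the Lie algebra $\mathfrak{h}$ of $H$ which are independent at $x$. Put $\sigma := v_1 \wedge \dots \wedge v_n \in H^0(X,-K_X)$ and $W := \{\sigma \ne 0\}$. Orbits other than $U$ have dimension less than $n$, so $W \subset U$.

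Let $\tau$ send a point of $U$ to its isotropy subalgebra, in the Grassmannian of $\mathfrak{h}$. Then $\tau$ is the map $H/S \to H/N_H(S^0)$, which is affine \cite[Lemma 3.1(iii)]{Br1}, followed by a locally closed embedding. The set $W$ is the preimage under $\tau$ of the affine chart of subspaces complementary to $\langle v_1,\dots,v_n \rangle$. So $W$ is quasi-affine, and its regular functions generate the field $\C(X)$. Each of them has the form $t/\sigma^m$ with $t \in H^0(X,-mK_X)$. Hence $|-mK_X|$ defines a birational map for large $m$.

\end{document}
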